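\documentclass[a4paper,10pt,leqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Esp}{\mathbb{E}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Z}{\mathsf{Z}_{N,\beta}^{\lambda}}
\newcommand{\PP}{\mathbb{P}_{N,\beta}^{\lambda}}
\newcommand{\Fluct}{\mathrm{Fluct}}
\newcommand{\Ndip}{N_{\mathrm{dip}}}
\newcommand{\Nbad}{N_{\mathrm{bad}}}
\newcommand{\eps}{\varepsilon_\lambda}

\begin{document}
\title[A short proof of dipole formation]{A Short Proof of Dipole Formation in the Two-component Plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

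\begin{abstract}
  We study the planar Coulomb gas with $N$ charges of each sign, smeared at a small scale $\lambda$, at inverse temperature $\beta\ge2$. Boursier and Serfaty computed its free energy as $\lambda\to0$ and proved that most charges bind into short isolated dipoles. We give a short, self-contained proof of their theorem in full, including the critical case $\beta=2$, with smaller error terms. Their bound on linear statistics is also recovered.

  The energy is bounded below in terms of the distance from each charge to the nearest charge of the opposite sign. By symmetry between the two signs, one can then pass to an integral in which the negative charges are almost independent and the positive charges attach to them almost one-to-one. This gives the sharp constant without any enumeration of nearest-neighbor graphs. The matching lower bound is Jensen's inequality.
\end{abstract}
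\maketitle

\section{Introduction}

\subsection{Setting of the problem}
The two-component plasma is a neutral system of positive and negative charges in the plane, interacting through the logarithm. It is the basic model for the binding of vortices in the theory of Berezinskii, Kosterlitz and Thouless \cite{Ber,KT}, whose low-temperature phase was established on the lattice by Fr\"ohlich and Spencer \cite{FS1}.

In the continuum, point charges can be used only for $\beta<2$. Stability and the thermodynamic limit in that range were studied in \cite{DL,Fro,GP}, and a large deviations principle was proved in \cite{LSZ}. For $\beta\ge2$ a short-distance cutoff $\lambda$ is required. Boursier and Serfaty \cite{BS} showed that, as $\lambda\to0$, the free energy is asymptotically that of $N$ independent dipoles and that the Gibbs measure concentrates on dipole configurations. Their proof refines the method of Gunson and Panta \cite{GP}, in which phase space is cut up according to the nearest-neighbor graph. In \cite{BS2} they obtained a much finer expansion, for $\beta>2$ and $N$ large depending on $\lambda$, by a cluster expansion. These are the only two proofs known to us.

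The purpose of this paper is to derive the whole of \cite[Theorem 1]{BS} from three elementary inequalities, Propositions \ref{prop:energy}, \ref{prop:integral} and \ref{prop:lower}. No result of the papers above is assumed.

\subsection{Model}
The model and the notation are those of \cite{BS}. Let $\Lambda=[0,\sqrt N]^2$. The positive charges are $X_N=(x_1,\dots,x_N)\in\Lambda^N$ and the negative charges are $Y_N=(y_1,\dots,y_N)\in\Lambda^N$. We also list them as $Z_{2N}=(z_1,\dots,z_{2N})=(X_N,Y_N)$, and $d_i\in\{\pm1\}$ is the sign of $z_i$.

Let $\g(x)=-\log|x|$ and let $\delta_z^{(a)}$ be the uniform probability measure on the disc $B(z,a)$. Two discs of radii $a$ and $b$ whose centers differ by $z$ interact through
\[
  \g_{a,b}(z):=\iint\g(x-y)\,\dd\delta_0^{(a)}(x)\,\dd\delta_z^{(b)}(y),\qquad \g_a:=\g_{a,a}.
\]
These functions are radial, and we regard them also as functions of $|z|$. The energy is
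\begin{equation}\label{eq:F}
  \F_\lambda(Z_{2N}):=\frac12\sum_{i\ne j}d_id_j\,\g_\lambda(z_i-z_j),
\end{equation}
that is, the Coulomb energy of $\sum_id_i\delta_{z_i}^{(\lambda)}$ minus the self-energy $N\g_\lambda(0)$. The Gibbs measure and the partition function are
\[
  \dd\PP:=\frac1{\Z}e^{-\beta\F_\lambda}\,\dd Z_{2N},\qquad
  \Z:=\int_{\Lambda^{2N}}e^{-\beta\F_\lambda}\,\dd Z_{2N}.
\]
As $\F_\lambda$ is continuous, $0<\Z<\infty$.

\subsection{Main results}
We discard the null set of configurations in which two mutual distances coincide. Each $z_i$ then has a unique nearest neighbor $z_{\phi_1(i)}$ among the other charges, of either sign. A pair $\{i,j\}$ is a \emph{neutral $2$-cycle} if $\phi_1(i)=j$, $\phi_1(j)=i$ and $d_id_j=-1$. It is an \emph{isolated dipole} if moreover no third index $k$ has $\phi_1(k)\in\{i,j\}$. Its length is $|z_i-z_j|$. We write $\Ndip$ for the number of isolated dipoles, $N_R$ for the number of those longer than $R$, and
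\[
  \tilde\F_\lambda:=-\sum_{\{i,j\}\text{ neutral $2$-cycle}}\g_\lambda(z_i-z_j).
\]

For $\beta>2$, let $\mathcal Z_\beta:=\int_{\R^2}e^{\beta\g_1(u)}\dd u$. With $\ell:=|\log\lambda|$, the weight of one dipole and our error rate are
\begin{equation}\label{eq:defI}
  I_\lambda:=\begin{cases}2\pi\ell&\text{if }\beta=2,\\ \mathcal Z_\beta\lambda^{2-\beta}&\text{if }\beta>2,\end{cases}
  \qquad
  \eps:=\begin{cases}(\ell^{-1}\log\ell)^{1/2}&\text{if }\beta=2,\\ \lambda^{\min(\beta-2,2)/8}&\text{if }\beta>2.\end{cases}
\end{equation}

\begin{theo}\label{th1}
  Let $\beta\ge2$. There are $\lambda_\beta\in(0,e^{-1})$ and $C_\beta>0$ such that the following holds for all $N\ge2$ and $0<\lambda<\lambda_\beta$.
  \begin{enumerate}
    \item The free energy satisfies
    \begin{equation}\label{eq:free}
      \bigl|\log\Z-\log\bigl(N!\,(NI_\lambda)^N\bigr)\bigr|\le C_\beta N\eps.
    \end{equation}
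    In particular, $\log\Z=2N\log N+N(\log I_\lambda-1)+O_\beta(N\eps+\log(N+1))$.
    \item The energy is controlled by that of the neutral $2$-cycles:
    \begin{equation}\label{eq:moment}
      \log\Esp_{\PP}\Bigl[\exp\bigl(\beta(\F_\lambda-\tilde\F_\lambda)\bigr)\Bigr]\le C_\beta N\eps.
    \end{equation}
    \item Most charges belong to short isolated dipoles. Let $p_0,n\in\{0,\dots,N\}$.\\
    $\bullet$ We have
    \begin{equation}\label{eq:number}
      \log\PP(\Ndip\le p_0)\le-(N-p_0)+C_\beta N\eps.
    \end{equation}
    $\bullet$ Let $\beta>2$ and $R\ge2\lambda$, and set $x_0=n/N$ and $\alpha=(\lambda/R)^{\beta-2}$. If $x_0\ge C_\beta\alpha$, then
    \begin{equation}\label{eq:length}
      \log\PP(N_R\ge n)\le-\frac14Nx_0\log\frac{x_0}\alpha+C_\beta N\eps.
    \end{equation}
    $\bullet$ Let $\beta=2$ and $2\lambda\le R\le1$. Then
    \begin{equation}\label{eq:length2}
      \log\PP(N_R\ge n)\le-n+C_\beta N\Bigl(\eps+\frac{\log(1/R)}{\ell}\Bigr).
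    \end{equation}
  \end{enumerate}
\end{theo}

In \cite[Theorem 1]{BS}, the error terms are $O_\beta(N\omega_\lambda+\log(N+1))$, where
\[
  \omega_\lambda=\ell^{-\frac15},\qquad\lambda^{\frac{2(\beta-2)}{84-\beta}},\qquad(\lambda\ell)^{\frac1{21}},\qquad\lambda^{\frac1{20}}
\]
for $\beta=2$, $2<\beta<4$, $\beta=4$ and $\beta>4$ respectively. The events considered there are $\{\Ndip=p_0\}$ and $\{N_R=n\}$, and the main term in \eqref{eq:number} is $-c_\beta N(1-p_0/N)^2$. Since $\eps\le\omega_\lambda$ and $N-p_0\ge N(1-p_0/N)^2$, Theorem \ref{th1} contains every assertion of that theorem. We have chosen $\eps$ for convenience, and do not reach the precision of \cite{BS2}.

The second result of \cite{BS} concerns the linear statistics
\[
  \Fluct_N(\xi):=\sum_{i=1}^N\bigl(\xi(x_i)-\xi(y_i)\bigr).
\]
It can be obtained independently of Theorem \ref{th1}, in the following form.

\begin{theo}\label{th2}
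  There is a universal constant $C_0$ with the following property. Let $\beta,\lambda>0$ and $N\ge2$, let $\xi_0:\R^2\to\R$ be $L$-Lipschitz, and let $\xi=\xi_0(N^{-1/2}\,\cdot)$. Then, for every $t>0$,
  \[
    \PP\Bigl(|\Fluct_N(\xi)|>C_0L\bigl(\lambda\sqrt N+t\bigr)\Bigr)\le2e^{-\beta t^2}.
  \]
\end{theo}

For $\beta\ge2$ and $\lambda$ small we have $\lambda\le\omega_\lambda^{1/4}\le1$. Taking $t=\sqrt N\omega_\lambda^{1/4}$ then gives, for every $M\ge4C_0^2$,
\[
  \PP\bigl(\Fluct_N(\xi)^2>MN\omega_\lambda^{1/2}L^2\bigr)\le2e^{-\beta N\omega_\lambda^{1/2}}\le2e^{-\beta N^{1/2}\omega_\lambda},
\]
which is \cite[Theorem 2]{BS}.

\subsection{Method}
Let $r_i$ be the distance from $z_i$ to the nearest charge \emph{of the opposite sign}. We first show that $\F_\lambda\ge-\frac12\sum_i\g_\lambda(r_i)$, up to an error which is small for short, well-separated dipoles. The proof is Onsager's argument \cite{Ons}: enlarge the charges and use the positivity of the Coulomb energy. The distance to the nearest opposite charge appears in Baxter's three-dimensional inequality \cite{Bax}. That discs of equal sign may be allowed to overlap is standard for the one-component plasma, see \cite[Chap.~4]{Ser}. From \cite{BS} we take the idea of giving both charges of a dipole the same radius, much larger than its length. Here this radius is one fixed number $\theta$, so second neighbors never appear.

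The main step is the integration. With $w=e^{\beta\g_\lambda}$, the weight $\prod_{i=1}^{2N}w(r_i)^{1/2}$ is the geometric mean of
\[
  \prod_{i=1}^Nw\bigl(\mathrm{dist}(x_i,Y_N)\bigr)\qquad\text{and}\qquad\prod_{i=1}^Nw\bigl(\mathrm{dist}(y_i,X_N)\bigr).
\]
These two products have the same integral, so it suffices to integrate the first, which factorizes once $Y_N$ is fixed. Used as it stands, this loses a factor $e^N$: several positive charges may attach to one negative charge, which produces $N^N$ in place of $N!$. We therefore multiply the first product, and divide the second, by a factor that penalizes close pairs of positive charges and rewards close pairs of negative charges. The geometric mean does not change. The penalty restores the factor $N!$. The reward costs almost nothing, because the negative charges are by then independent uniform points, which are seldom close to each other. We are not aware of an earlier use of this argument.

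This step takes the place of the graph enumerations, the Dirichlet integrals, the models with marked points and the optimizations in \cite[Section 3]{BS}. It applies to a general weight, so the value of $\beta$ matters only through a few radial integrals, and one estimate yields all the upper bounds in Theorem \ref{th1}. The closing sum over partial matchings is the one used for the reduced dipole model in \cite[Section 3.2]{BS}.

For the lower bound we restrict to $N$ separated dipoles, as in \cite{BS}. The interaction of two dipoles changes sign when one of them is reversed, a cancellation which is also exploited in \cite{BS2}. Jensen's inequality therefore removes these interactions, and no electric field has to be constructed.

Theorem \ref{th2} is a canonical-ensemble version of the classical Gaussian bounds for charge-symmetric systems that come from positivity in the sine-Gordon representation, see \cite{FP,FS2}. We claim no novelty for that principle, and include a direct proof.

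\medskip

\textbf{Plan of the paper:} The energy inequality is proved in Section \ref{sec2} and integrated in Section \ref{sec3}. Section \ref{sec4} contains the lower bound on $\Z$ and concludes the proof of Theorem \ref{th1}. Theorem \ref{th2} is proved in Section \ref{sec5}.

\subsection{Notation}
\begin{itemize}
  \item The letter $C$ and the symbol $O(\cdot)$ involve constants that depend on $\beta$ only and may change at each occurrence.
  \item We write $a\vee b=\max(a,b)$ and $a\wedge b=\min(a,b)$.
  \item Integrals in the variable $u$ are over subsets of $\R^2$. For a function $v$ on $[0,\infty)$, we write $v(u)$ for $v(|u|)$.
\end{itemize}

\section{Nearest opposite charge lower bound}\label{sec2}
In this section, $\theta$ is any number with $\theta\ge\lambda$.

\subsection{Definitions}
\subsubsection*{The defect of a configuration}
Recall that $r_i=\min\{|z_i-z_j|:d_j=-d_i\}$. Call $x_i$ a \emph{repeat} if $|x_i-x_j|\le3\theta$ for some $j<i$, and let $m(X_N)$ be the number of repeats in $X_N$. Define $m(Y_N)$ in the same way. All errors will be measured by the \emph{defect}
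\begin{equation}\label{eq:defD}
  \D:=\sum_{i=1}^{2N}\Bigl(\frac{r_i}\theta\wedge1\Bigr)+20\bigl(m(X_N)+m(Y_N)\bigr).
\end{equation}

\subsubsection*{Good pairs}
A charge is \emph{crowded} if another charge of the same sign lies at distance at most $3\theta$. Two opposite charges form a \emph{good pair} if they are at distance at most $\theta$ and neither is crowded. By the triangle inequality,
\begin{equation}\label{eq:sep}
  \text{every other charge is at distance more than $2\theta$ from both members of a good pair.}
\end{equation}
Hence good pairs are disjoint neutral $2$-cycles, and $r_i=r_j=|z_i-z_j|$ for a good pair $\{i,j\}$. A charge is \emph{good} if it belongs to a good pair, and \emph{bad} otherwise. Let $\Nbad$ be the number of bad charges.

\begin{lem}\label{lem:count}
  We have
  \[
    \Nbad+\sum_{i\text{ good}}\frac{r_i}\theta\le\D\qquad\text{and}\qquad N-\Ndip\le\frac32\D.
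  \]
\end{lem}

\begin{proof}
  The positive charges which are not repeats are more than $3\theta$ apart. Comparing areas, at most $9$ of them lie in any disc of radius $3\theta$. If one of them is crowded, it lies within $3\theta$ of a repeat. Thus at most $10\,m(X_N)$ positive charges are crowded, and likewise at most $10\,m(Y_N)$ negative ones.

  Consider the bad charges $z_i$ which are not crowded and have $r_i\le\theta$. The nearest opposite charge of such a $z_i$ is crowded, since otherwise the two would form a good pair. Two such charges cannot have the same nearest opposite charge, since they would then have equal signs and be within $2\theta$ of each other. Their number is therefore at most the number of crowded charges, and
  \[
    \Nbad\le\#\{i:r_i>\theta\}+20\bigl(m(X_N)+m(Y_N)\bigr).
  \]
  Good charges have $r_i\le\theta$, so the first inequality follows.

  There are $N-\frac12\Nbad$ good pairs. A good pair is an isolated dipole unless it contains the nearest neighbor of a bad charge, and this excludes at most $\Nbad$ pairs. Hence $N-\Ndip\le\frac32\Nbad\le\frac32\D$.
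\end{proof}

\subsubsection*{Properties of the kernels}
The potential $\g*\delta_0^{(a)}(x)$ equals $-\log a+\frac12(1-|x|^2/a^2)$ for $|x|\le a$, and $\g(x)$ for $|x|\ge a$. It is superharmonic, $\frac1a$-Lipschitz, and nonincreasing in $a$. Averaging it over $B(z,b)$, and using the mean value property and the symmetry $\g_{a,b}=\g_{b,a}$, we find that
\begin{gather}
  \g_{a,b}(z)\text{ is nonincreasing in $a$ and in $b$},\qquad \g_{a,b}(z)=\g(z)\ \text{ if }|z|\ge a+b,\label{eq:newton}\\
  \g_a(0)=-\log a+\tfrac14,\qquad \g_a(0)-\g_a(z)\le|z|/a.\label{eq:self}
\end{gather}
Scaling gives $\g_\lambda(z)=-\log\lambda+\g_1(z/\lambda)$. Being radial and superharmonic, $\g_\lambda$ is nonincreasing in $|z|$, so
\begin{equation}\label{eq:glower}
  \g_\lambda(r)\ge-\log(r\vee2\lambda).
\end{equation}
Finally, if $\mu$ is a bounded, compactly supported density of total mass zero, then $\g*\mu=O(|x|^{-1})$ and $\nabla\g*\mu=O(|x|^{-2})$ at infinity, and Green's formula gives
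\begin{equation}\label{eq:positive}
  \iint\g(x-y)\,\dd\mu(x)\,\dd\mu(y)=\frac1{2\pi}\int_{\R^2}|\nabla\g*\mu|^2\ge0.
\end{equation}

\subsection{The energy inequality}

\begin{prop}\label{prop:energy}
  We have
  \[
    \F_\lambda\ge-\frac12\sum_{i=1}^{2N}\g_\lambda(r_i)-\frac12\D.
  \]
\end{prop}

\begin{proof}
  Let $a_i=\theta$ if $z_i$ is good, and $a_i=(r_i/2)\vee\lambda$ if $z_i$ is bad. In both cases $a_i\ge\lambda$. By \eqref{eq:F} and by \eqref{eq:positive} for $\mu=\sum_id_i\delta_{z_i}^{(a_i)}$,
  \begin{equation}\label{eq:onsager}
    2\F_\lambda\ge\sum_{i\ne j}d_id_j\,(\g_\lambda-\g_{a_i,a_j})(z_i-z_j)-\sum_i\g_{a_i}(0).
  \end{equation}
  In the first sum, the terms with $d_i=d_j$ are nonnegative by \eqref{eq:newton}.

  Suppose that $d_i=-d_j$ and that $\{i,j\}$ is not a good pair, and let $r=|z_i-z_j|$. Then $a_i\le(r/2)\vee\lambda$. This follows from \eqref{eq:sep} if $z_i$ is good, and from $r_i\le r$ if it is bad. The same bound holds for $a_j$. If $r<2\lambda$, then $a_i=a_j=\lambda$. If $r\ge2\lambda$, then $a_i+a_j\le r$, and both kernels equal $\g(r)$ by \eqref{eq:newton}. In either case the term $(i,j)$ vanishes.

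  Only the good pairs remain, and \eqref{eq:onsager} gives
  \[
    2\F_\lambda\ge-\sum_{i\text{ good}}\bigl(\g_\lambda(r_i)+\g_\theta(0)-\g_\theta(r_i)\bigr)-\sum_{i\text{ bad}}\g_{a_i}(0).
  \]
  By \eqref{eq:self}, $\g_\theta(0)-\g_\theta(r_i)\le r_i/\theta$. For a bad charge, \eqref{eq:self} and \eqref{eq:glower} give
  \[
    \g_{a_i}(0)=-\log(r_i\vee2\lambda)+\log2+\tfrac14\le\g_\lambda(r_i)+1.
  \]
  We conclude with the first inequality of Lemma \ref{lem:count}.
\end{proof}

\section{Free energy upper bound}\label{sec3}

\subsection{Preliminaries: radial integrals}
Let $w:=e^{\beta\g_\lambda}$. Thus $w(u)=\lambda^{-\beta}e^{\beta\g_1(u/\lambda)}$, and $w(u)=|u|^{-\beta}$ for $|u|\ge2\lambda$. From now on we take
\[
  \theta:=\ell^{-1}\quad\text{if }\beta=2,\qquad\qquad\theta:=\lambda^{1/2}\quad\text{if }\beta>2,
\]
and $\lambda$ is small enough that $2\lambda\le\theta\le\frac1{16}$. By \eqref{eq:defI},
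\begin{equation}\label{eq:scales}
  \theta^{2/3}\le\eps,\qquad\text{and}\qquad(\lambda/\theta)^{\beta-2}\le\eps^4\quad\text{if }\beta>2.
\end{equation}

\begin{lem}\label{lem:radial}
  We have
  \[
    \int_{|u|\le\theta}w(u)\,\dd u=I_\lambda\bigl(1+O(\eps)\bigr)\qquad\text{and}\qquad\int_{|u|\le\theta}\frac{|u|}\theta\,w(u)\,\dd u\le C\eps I_\lambda.
  \]
\end{lem}

\begin{proof}
  If $\beta=2$, the disc $|u|\le2\lambda$ contributes $O(1)$ to both integrals, by scaling. The first integral is therefore $2\pi\log(\theta/\lambda)+O(1)=I_\lambda+O(\log\ell)$, and the second is $O(1)$.

  If $\beta>2$, then $\int_{\R^2}w=I_\lambda$, and $\int_{|u|>\theta}w\le C\theta^{2-\beta}\le C\eps^4I_\lambda$ by \eqref{eq:scales}. For the second integral, let $\gamma=\frac14\min(\beta-2,2)$. If $|u|\le\theta$, then $|u|/\theta\le(|u|/\theta)^\gamma=\eps(|u|/\lambda)^\gamma$. Since $\gamma<\beta-2$, scaling gives $\int_{\R^2}(|u|/\lambda)^\gamma w(u)\,\dd u\le CI_\lambda$.
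\end{proof}

We also take $\lambda$ small enough that $\int_{|u|\le\theta}w\ge I_\lambda/2$.

\subsection{Upper bound for a nearest opposite charge model}
The next proposition is the core of the proof. It holds for every $\theta\in(0,1]$, and involves neither $\beta$ nor $\lambda$.

\begin{prop}\label{prop:integral}
  Let $A\ge0$, and let $v:[0,\infty)\to[1,\infty)$ be a Borel function such that
  \[
    J:=\int_{|u|\le\theta}v(u)\,\dd u\qquad\text{and}\qquad T:=1+\int_{|u|>\theta}(v(u)-1)\,\dd u
  \]
  are finite. Then
  \[
    \int_{\Lambda^{2N}}e^{A(m(X_N)+m(Y_N))}\prod_{i=1}^{2N}v(r_i)^{\frac12}\,\dd Z_{2N}
    \le N!\,(NJ)^N\exp\Bigl(2N\sqrt{T/J}+(2+9\pi e^{2A})N\theta^{2/3}\Bigr).
  \]
\end{prop}

\begin{proof}
  \textbf{Step 1: breaking the symmetry.}
  Let $q=\theta^{4/3}\le1$ and $Q=e^{2A}/q$, and define
  \[
    W(X_N,Y_N):=q^{m(X_N)}\,Q^{m(Y_N)}\prod_{i=1}^Nv\Bigl(\min_j|x_i-y_j|\Bigr).
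  \]
  The integrand in the statement equals
  \[
    \sqrt{W(X_N,Y_N)\,W(Y_N,X_N)}\le\tfrac12\bigl(W(X_N,Y_N)+W(Y_N,X_N)\bigr).
  \]
  It is therefore enough to bound $\int_{\Lambda^{2N}}W$.

  \smallskip\noindent
  \textbf{Step 2: integration of the positive charges.}
  Fix $Y_N$, write $r(x)=\min_j|x-y_j|$, and let
  \[
    h(x):=v(r(x))\bigl(q\,\indic_{r(x)\le\theta}+\indic_{r(x)>\theta}\bigr).
  \]
  Replacing the nearest $y_j$ by a sum over all $j$, we have
  \[
    h(x)\le1+\sum_{j=1}^N\Bigl(q\,v(x-y_j)\indic_{|x-y_j|\le\theta}+(v(x-y_j)-1)\indic_{|x-y_j|>\theta}\Bigr).
  \]
  Since $|\Lambda|=N$, it follows that $\int_\Lambda h\le N(qJ+T)$.

  Given $X_N$, let $S$ be the set of indices $i$ such that $r(x_i)\le\theta$ and $x_i$ is not a repeat. For $i\in S$, let $y_{\sigma(i)}$ be a negative charge nearest to $x_i$. The map $\sigma$ is injective: if $j<i$ and $\sigma(i)=\sigma(j)$, then $|x_i-x_j|\le2\theta$, so $x_i$ would be a repeat. Every $i\notin S$ with $r(x_i)\le\theta$ is counted by $m(X_N)$. Hence
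  \begin{equation}\label{eq:matching}
    q^{m(X_N)}\prod_{i=1}^Nv(r(x_i))\le\sum_{S,\sigma}\ \prod_{i\in S}v(x_i-y_{\sigma(i)})\indic_{|x_i-y_{\sigma(i)}|\le\theta}\ \prod_{i\notin S}h(x_i),
  \end{equation}
  where the sum now runs over all subsets $S\subset\{1,\dots,N\}$ and all injections $\sigma:S\to\{1,\dots,N\}$.

  Each term of \eqref{eq:matching} is a product of functions of one $x_i$. The number of terms with $|S|=N-k$ is $\binom Nk\frac{N!}{k!}\le N!\frac{N^k}{(k!)^2}$. The integral of \eqref{eq:matching} over $X_N\in\Lambda^N$ is thus at most
  \[
    N!\sum_{k=0}^N\frac{N^k}{(k!)^2}\,J^{N-k}\bigl(N(qJ+T)\bigr)^k\le N!\,J^N\exp\Bigl(2N\sqrt{q+T/J}\Bigr),
  \]
  because $\sum_kt^{2k}/(k!)^2\le(\sum_kt^k/k!)^2=e^{2t}$ for $t\ge0$. This bound does not depend on $Y_N$, and $\sqrt{q+T/J}\le\theta^{2/3}+\sqrt{T/J}$.

  \smallskip\noindent
  \textbf{Step 3: integration of the negative charges.}
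  Given $y_1,\dots,y_{i-1}$, the positions for which $y_i$ is a repeat cover an area at most $9\pi\theta^2N$. Integrating $y_N,\dots,y_1$ in this order gives
  \[
    \int_{\Lambda^N}Q^{m(Y_N)}\,\dd Y_N\le\bigl(N+9\pi\theta^2NQ\bigr)^N\le N^N\exp\bigl(9\pi e^{2A}N\theta^{2/3}\bigr).
  \]
  The result is the product of the bounds of Steps 2 and 3.
\end{proof}

\subsection{Upper bound at and below the critical temperature}
To control the lengths of the dipoles, we give an extra factor $1+s$ to each dipole longer than $R$. The admissible values of $R$ and $s$, and an associated number $\alpha$, are as follows:
\begin{equation}\label{eq:range}
  \begin{aligned}
    &\text{if }\beta=2:&\quad&2\lambda\le R\le1,&\quad&\alpha:=\ell^{-1}\log(1/R),&\quad&0\le s\le2;\\
    &\text{if }\beta>2:&&R\ge2\lambda,&&\alpha:=(\lambda/R)^{\beta-2},&&0\le s\le\alpha^{-1/2}.
  \end{aligned}
\end{equation}

\begin{prop}\label{prop:upper}
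  For $\lambda$ small depending on $\beta$, for all $N\ge2$, and for $R,s$ as in \eqref{eq:range},
  \[
    \int_{\Lambda^{2N}}\max\Bigl\{e^{-\beta\tilde\F_\lambda},\ e^{-\beta\F_\lambda+N-\Ndip}(1+s)^{N_R}\Bigr\}\,\dd Z_{2N}\le N!\,(NI_\lambda)^N\,e^{CN(\eps+s\alpha)}.
  \]
\end{prop}

\begin{proof}
  We apply Proposition \ref{prop:integral} with $A=10(\beta+3)$ and
  \[
    v(r):=1\vee\Bigl(w(r)\,e^{(\beta+3)(\frac r\theta\wedge1)}\,(1+s\indic_{r>R})\Bigr).
  \]

  \noindent
  \textbf{Step 1: comparison of the integrands.}
  If $\{i,j\}$ is a neutral $2$-cycle, then $r_i=r_j=|z_i-z_j|$. As $v\ge1\vee w$, the integrand of Proposition \ref{prop:integral} is at least $e^{-\beta\tilde\F_\lambda}$. For the same reason, at least $2N_R$ indices have $r_i>R$. By \eqref{eq:defD}, that integrand is therefore also at least
  \[
    \exp\Bigl(\frac\beta2\sum_{i=1}^{2N}\g_\lambda(r_i)+\frac{\beta+3}2\,\D\Bigr)(1+s)^{N_R}\ge e^{-\beta\F_\lambda+N-\Ndip}(1+s)^{N_R},
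  \]
  where we used Proposition \ref{prop:energy} and the second inequality of Lemma \ref{lem:count}.

  \smallskip\noindent
  \textbf{Step 2: estimates of $J$ and $T$.}
  Let $K=e^{\beta+3}$. On $|u|\le\theta$ we have $w\ge1$ by \eqref{eq:glower}, and so $w\le v\le w\,(1+K|u|/\theta+Ks\indic_{|u|>R})$. In both cases of \eqref{eq:range}, the integral of $w=|u|^{-\beta}$ over $R<|u|\le\theta$ is at most $C\alpha I_\lambda$. Lemma \ref{lem:radial} then gives
  \[
    I_\lambda/2\le J\le I_\lambda\,e^{C(\eps+s\alpha)}.
  \]
  On $|u|>\theta$ we have $v(u)=1\vee\bigl(K|u|^{-\beta}(1+s\indic_{|u|>R})\bigr)$. If $\beta=2$, then $v-1\le3K|u|^{-2}\indic_{|u|^2\le3K}$ there, so
  \[
    T\le C\log\ell\le C\eps^2I_\lambda.
  \]
  If $\beta>2$, then \eqref{eq:scales} gives
  \[
    T\le C\theta^{2-\beta}+Cs(\theta\vee R)^{2-\beta}\le CI_\lambda\bigl(\eps^4+s\,(\eps^4\wedge\alpha)\bigr)\le C\eps^2I_\lambda,
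  \]
  since $\eps^4\wedge\alpha\le\eps^2\alpha^{1/2}$ and $s\le\alpha^{-1/2}$. In both cases $\sqrt{T/J}+\theta^{2/3}\le C\eps$, and the result follows.
\end{proof}

\section{Free energy lower bound and proof of Theorem \ref{th1}}\label{sec4}

\begin{prop}\label{prop:lower}
  For $\lambda$ small depending on $\beta$ and all $N\ge2$, we have $\Z\ge N!\,(NI_\lambda)^Ne^{-CN\eps}$.
\end{prop}

\begin{proof}
  Let $H$ be the set of $(c_1,\dots,c_N)\in\Lambda^N$ whose points are at distance at least $\theta$ from $\partial\Lambda$ and more than $2\theta$ from each other. When the points are placed one at a time, each must avoid an area at most $4\theta\sqrt N+4\pi\theta^2N\le8\theta N$. Hence $|H|\ge N^N(1-8\theta)^N\ge N^Ne^{-16N\theta}$.

  Consider the configurations
  \[
    x_i=c_i+\tfrac12u_i,\qquad y_i=c_i-\tfrac12u_i,\qquad(c_1,\dots,c_N)\in H,\quad|u_i|\le\theta.
  \]
  They lie in $\Lambda^{2N}$, and this change of variables preserves volume. In each of them, $y_i$ is the only negative charge within distance $\theta$ of $x_i$. Permuting the negative charges therefore gives $N!$ disjoint sets, which contribute equally to $\Z$.

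  For these configurations, $\F_\lambda=-\sum_i\g_\lambda(u_i)+\sum_{i<j}V_{ij}$, where
  \[
    V_{ij}=\g_\lambda(x_i-x_j)-\g_\lambda(y_i-x_j)+\g_\lambda(y_i-y_j)-\g_\lambda(x_i-y_j).
  \]
  Replacing $u_i$ by $-u_i$ exchanges $x_i$ and $y_i$, and so changes the sign of $V_{ij}$. For fixed centers, $V_{ij}$ thus has mean zero under the probability measure proportional to $\prod_iw(u_i)\indic_{|u_i|\le\theta}\,\dd u_i$. By Jensen's inequality, the mean of $\exp(-\beta\sum_{i<j}V_{ij})$ is at least $1$. We obtain
  \[
    \Z\ge N!\,|H|\Bigl(\int_{|u|\le\theta}w(u)\,\dd u\Bigr)^N,
  \]
  and conclude by Lemma \ref{lem:radial} and $\theta\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
  Take first $s=0$ and $R=1$ in Proposition \ref{prop:upper}. Since $\Ndip\le N$, it bounds $\Z$ from above, and with Proposition \ref{prop:lower} this proves \eqref{eq:free}. The second form of the expansion follows by Stirling's formula. The same two propositions give \eqref{eq:moment}, because
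  \[
    \Esp_{\PP}\bigl[e^{\beta(\F_\lambda-\tilde\F_\lambda)}\bigr]=\frac1{\Z}\int_{\Lambda^{2N}}e^{-\beta\tilde\F_\lambda}\,\dd Z_{2N}.
  \]
  They also give, for all $R,s$ as in \eqref{eq:range} and a constant $C_1>0$ depending only on $\beta$,
  \begin{equation}\label{eq:laplace}
    \log\Esp_{\PP}\bigl[e^{N-\Ndip}(1+s)^{N_R}\bigr]\le C_1N(\eps+s\alpha).
  \end{equation}
  We apply Markov's inequality to \eqref{eq:laplace}. The choice $s=0$ gives \eqref{eq:number}. For $\beta=2$, the choice $s=e-1$ gives \eqref{eq:length2}.

  Finally, let $\beta>2$ and $x_0\ge e^{4C_1}\alpha$. Take $s=(x_0/\alpha)^{1/2}$, which is admissible because $x_0\le1$. Then $s\alpha\le x_0$, and
  \[
    \log\PP(N_R\ge n)\le-\frac n2\log\frac{x_0}\alpha+C_1n+C_1N\eps\le-\frac n4\log\frac{x_0}\alpha+C_1N\eps.
  \]
  This is \eqref{eq:length}.
\end{proof}

\section{Gaussian control on linear statistics}\label{sec5}
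This section uses nothing from the previous ones except \eqref{eq:positive}. Let $\mu_\lambda:=\sum_id_i\delta_{z_i}^{(\lambda)}$.

\begin{lem}\label{lem:gauss}
  For all $\beta,\lambda>0$ and every compactly supported Lipschitz function $f:\R^2\to\R$,
  \[
    \log\Esp_{\PP}\Bigl[\exp\int f\,\dd\mu_\lambda\Bigr]\le\frac1{4\pi\beta}\int_{\R^2}|\nabla f|^2.
  \]
\end{lem}

\begin{proof}
  Let $\mathcal H=L^2(\R^2;\R^2)$ and $c=\beta/(4\pi)$. The field $E(X_N):=\nabla\g*\sum_i(\delta_{x_i}^{(\lambda)}-\delta_0^{(\lambda)})$ is a continuous function of $X_N$ with values in $\mathcal H$. By \eqref{eq:positive} and Green's formula,
  \[
    \beta\F_\lambda=c\|E(X_N)-E(Y_N)\|^2-\beta N\g_\lambda(0),\qquad\int f\,\dd\mu_\lambda=\frac1{2\pi}\langle\nabla f,E(X_N)-E(Y_N)\rangle.
  \]
  Completing the square, the expectation in the statement equals
  \[
    e^{\|\nabla f\|^2/(4\pi\beta)}\,\frac{G(\nabla f/\beta)}{G(0)},\qquad\text{where }G(a):=\int_{\Lambda^{2N}}e^{-c\|E(X_N)-a-E(Y_N)\|^2}\,\dd X_N\,\dd Y_N.
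  \]
  It remains to check that $G(a)\le G(0)$ for $a\in\mathcal H$. Expanding $e^{2c\langle a,b\rangle}$ in a power series shows that $e^{-c\|a-b\|^2}=\langle\Phi(a),\Phi(b)\rangle$, where
  \[
    \Phi(a):=e^{-c\|a\|^2}\Bigl(\sqrt{(2c)^k/k!}\ a^{\otimes k}\Bigr)_{k\ge0}\in\bigoplus_{k\ge0}\mathcal H^{\otimes k}.
  \]
  Thus $G(a)=\langle\Psi_a,\Psi_0\rangle$ with $\Psi_a:=\int_{\Lambda^N}\Phi(E(X_N)-a)\,\dd X_N$. The kernel depends only on differences, so $\|\Psi_a\|^2=G(0)$ for every $a$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
  Here constants are universal, and we may assume $L>0$. Let
  \[
    f(x):=\bigl(\xi(x)-\xi(0)\bigr)\Bigl(0\vee\bigl(1-N^{-1/2}\mathrm{dist}(x,\Lambda)\bigr)\Bigr).
  \]
  Then $|\nabla f|\le CL/\sqrt N$, and $f$ is supported in a square of area $9N$, so $\|\nabla f\|_{L^2}\le CL$. By neutrality, $\Fluct_N(\xi)=\Fluct_N(f)$. Hence
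  \[
    \Bigl|\Fluct_N(\xi)-\int f\,\dd\mu_\lambda\Bigr|\le2N\lambda\|\nabla f\|_{L^\infty}\le CL\lambda\sqrt N.
  \]
  Lemma \ref{lem:gauss}, applied to the real multiples of $f$, and Markov's inequality give
  \[
    \PP\Bigl(\Bigl|\int f\,\dd\mu_\lambda\Bigr|>t\|\nabla f\|_{L^2}\Bigr)\le2e^{-\pi\beta t^2}.
  \]
  The theorem follows from the last two bounds.
\end{proof}

\begin{thebibliography}{LSZ17}

\bibitem[Bax80]{Bax}
J.~R. Baxter. Inequalities for potentials of particle systems. \emph{Illinois J. Math.}, 24:645--652, 1980.

\bibitem[Ber71]{Ber}
V.~L. Berezinskii. Destruction of long-range order in one-dimensional and two-dimensional systems having a continuous symmetry group I. Classical systems. \emph{Sov. Phys. JETP}, 32:493--500, 1971.

\bibitem[BS24]{BS}
J.~Boursier and S.~Serfaty. Dipole formation in the two-component plasma. arXiv:2410.01025, 2024 (revised version).

\bibitem[BS25]{BS2}
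J.~Boursier and S.~Serfaty. Multipole and Berezinskii--Kosterlitz--Thouless transitions in the two-component plasma. arXiv:2509.09449, 2025.

\bibitem[DL74]{DL}
C.~Deutsch and M.~Lavaud. Equilibrium properties of a two-dimensional Coulomb gas. \emph{Phys. Rev. A}, 9:2598--2616, 1974.

\bibitem[Fr\"o76]{Fro}
J.~Fr\"ohlich. Classical and quantum statistical mechanics in one and two dimensions: two-component Yukawa and Coulomb systems. \emph{Comm. Math. Phys.}, 47:233--268, 1976.

\bibitem[FP78]{FP}
J.~Fr\"ohlich and Y.~M. Park. Correlation inequalities and the thermodynamic limit for classical and quantum continuous systems. \emph{Comm. Math. Phys.}, 59:235--266, 1978.

\bibitem[FS81a]{FS1}
J.~Fr\"ohlich and T.~Spencer. The Kosterlitz--Thouless transition in two-dimensional abelian spin systems and the Coulomb gas. \emph{Comm. Math. Phys.}, 81:527--602, 1981.

\bibitem[FS81b]{FS2}
J.~Fr\"ohlich and T.~Spencer. On the statistical mechanics of classical Coulomb and dipole gases. \emph{J. Stat. Phys.}, 24:617--701, 1981.

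\bibitem[GP77]{GP}
J.~Gunson and L.~S. Panta. Two-dimensional neutral Coulomb gas. \emph{Comm. Math. Phys.}, 52:295--304, 1977.

\bibitem[KT73]{KT}
J.~M. Kosterlitz and D.~J. Thouless. Ordering, metastability and phase transitions in two-dimensional systems. \emph{J. Phys. C}, 6:1181--1203, 1973.

\bibitem[LSZ17]{LSZ}
T.~Lebl\'e, S.~Serfaty and O.~Zeitouni. Large deviations for the two-dimensional two-component plasma (with an appendix by W.~Wu). \emph{Comm. Math. Phys.}, 350:301--360, 2017.

\bibitem[Ons39]{Ons}
L.~Onsager. Electrostatic interaction of molecules. \emph{J. Phys. Chem.}, 43:189--196, 1939.

\bibitem[Ser24]{Ser}
S.~Serfaty. Lectures on Coulomb and Riesz gases. arXiv:2407.21194, 2024.

\end{thebibliography}
\end{document}
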